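# The partition function for graph homomorphisms beyond the maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Soberón proved that the partition function of edge-colored graph homomorphisms has no zeros when its complex weights are within $\gamma/\Delta$ of 1, where $\Delta$ is the maximum degree. We show that if the weights are invariant under a transitive group of permutations of the colors, then $\Delta$ can be replaced by the largest eigenvalue of the graph. On planar graphs the zero-free radius grows from order $1/\Delta$ to order $1/\sqrt{\Delta}$, which is optimal. For weights without symmetry, we give a zero-free criterion in which the symmetry-breaking part is measured through a Green function. In the whole domain, the partition function can be approximated in deterministic quasi-polynomial time and in randomized polynomial time, with no bound on the degree or on the number of colors.

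## 1. Introduction and main results

**(1.1) The partition function.** Let $G=(V,E)$ be a simple graph with $n$ vertices. To each edge $\{u,v\}$ we attach a complex $k\times k$ matrix $(b^{uv}_{ij})$, with the convention $b^{vu}_{ji}=b^{uv}_{ij}$. Following [BS17], we write $B$ for this array and put
$$Q_G(B)=\sum_{\phi:V\to\{1,\dots,k\}}\ \prod_{\{u,v\}\in E} b^{uv}_{\phi(u)\phi(v)}. \tag{1.1.1}$$
The matrices need not be symmetric. We call $B$ *homogeneous* if some transitive group $\Gamma$ of permutations of $\{1,\dots,k\}$ satisfies
$$b^{uv}_{g(i)g(j)}=b^{uv}_{ij}\quad\text{for all } g\in\Gamma,\ \{u,v\}\in E,\ 1\le i,j\le k .$$

*(1.1.2) Vertex-transitive targets.* Let $H$ be a vertex-transitive graph on $\{1,\dots,k\}$. Let $b^{uv}_{ij}$ take one value on the edges of $H$ and another value on all other pairs. Then $B$ is homogeneous, and $Q_G(B)$ is a weighted count of approximate homomorphisms $G\to H$. For $H=K_k$ this is the Potts model without an external field, and for $k=2$ it is the Ising model.

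*(1.1.3) Linear equations.* Suppose that each edge carries an equation $\phi(u)-\phi(v)\equiv s_{uv}\pmod k$. Put $b^{uv}_{ij}=1+\delta$ if $(i,j)$ satisfies the equation and $b^{uv}_{ij}=1-\delta$ otherwise. This array is invariant under cyclic shifts. The number $(1+\delta)^{-|E|}Q_G(B)$ counts each solution with weight 1. An assignment that violates $p$ equations has weight at most $e^{-2\delta p}$.

**(1.2) Earlier work.** Let $\Delta(G)$ be the maximum degree of $G$. Barvinok and Soberón [BS17] proved that $Q_G(B)\ne0$ for symmetric weights with $|1-b^{uv}_{ij}|\le 0.35/\Delta(G)$. They deduced a quasi-polynomial approximation algorithm by Taylor interpolation; see also [Ba16]. Patel and Regts [PR17] made the algorithm polynomial for bounded $\Delta(G)$. Yin and Zhang [YZ26] recently obtained deterministic polynomial time without a degree bound, for non-negative weights whose total interaction at each vertex is small.

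Other zero-free regions are also governed by the total interaction at a vertex. These include the regions of [BC+13] for general homomorphisms, of [C+20] for unique games, and of [PRS24] for the Ising model. Sokal's theorem for the Potts model [So01] allows one exceptional vertex of large degree.

For sampling, Hayes [Ha06] showed that the maximum degree in Dobrushin's condition can be replaced by the largest eigenvalue $\lambda(G)$ of the adjacency matrix. Conditions on the signed interaction matrix are known for the Ising model [EKZ22], [Yi26]. Li and Yang [LY26] treat positive weights on graphs with bounded connective constant. These results concern real weights.

For arbitrary complex weights, the order $1/\Delta(G)$ cannot be improved on any graph; see (4.1). We show that this obstruction comes from breaking the symmetry between the colors.

**(1.3) Our results.** The simplest form of our result is as follows.

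**(1.3.1) Theorem.** *Let $G$ have at least one edge, and let $B$ be a homogeneous complex array such that*
$$\left|1-b^{uv}_{ij}\right|\le\frac1{11\,\lambda(G)}\quad\text{for all }\{u,v\}\in E,\ 1\le i,j\le k .$$
*Then $Q_G(B)\ne0$. For $0<\epsilon<1$, a value of $\ln Q_G(B)$ can be approximated within additive error $\epsilon$*

*(a) deterministically, in $(nk)^{O(\ln(n/\epsilon))}$ time;*

*(b) with probability at least $3/4$, in $(nk/\epsilon)^{O(1)}$ expected time.*

*The implied constants are absolute.*

Time is measured in operations on real numbers, including exponentials, logarithms and uniform random draws.

We always have $\sqrt{\Delta(G)}\le\lambda(G)\le\Delta(G)$. Suppose that the edges can be oriented with all out-degrees at most $d$. Then the adjacency matrix is $M+M^T$, where $M$ has row sums at most $d$ and column sums at most $\Delta(G)$. Hence $\lambda(G)\le2\sqrt{d\,\Delta(G)}$. For planar graphs we can take $d=3$. More generally, the radius in Theorem 1.3.1 has order at least $1/\sqrt{\Delta(G)}$ on every class of bounded degeneracy.

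In Example 1.1.3, take $\delta=1/(11\lambda(G))$. We can then distinguish systems with at least $2k^ne^{-2\delta p}$ solutions from systems in which every assignment violates at least $p$ equations. This is the testing application of [BS17], with $\lambda(G)$ in place of $\Delta(G)$.

Theorem 1.3.1 follows from Theorem 1.6 below, which applies to arbitrary arrays and to edges of unequal strength. Section 4 shows that the order $1/\lambda(G)$ is optimal, both for zeros and for algorithms.

The results have definite limits. They are high-temperature results and do not reach hard constraints such as proper colorings. The constants are not sharp, and on regular graphs they are worse than those of [BS17]. We do not obtain a deterministic polynomial time algorithm.

**(1.4) The idea of the algorithm.** Write
$$b^{uv}_{ij}=a_{uv}\left(1+c^{uv}_{ij}+d^{uv}_{ij}\right), \tag{1.4.1}$$
where $a_{uv}\ne0$, the array $C=(c^{uv}_{ij})$ is homogeneous with $\sum_{i,j}c^{uv}_{ij}=0$ on every edge, and $D=(d^{uv}_{ij})$ is arbitrary. Put
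$$w_{uv}=\max_{i,j}|c^{uv}_{ij}|,\qquad r_{uv}=\max_{i,j}|d^{uv}_{ij}|,\qquad r_u=\sum_{v:\{u,v\}\in E}r_{uv}.$$
Let $W=(w_{uv})$ be the symmetric $n\times n$ matrix with zeros at non-adjacent pairs, and let $r=(r_u)$. For $\beta\ge1$, we call the decomposition $\beta$-*admissible* if
$$\|\beta W\|\le\frac15\qquad\text{and}\qquad (I-2\beta W)^{-1}\beta r\le\frac1{40}\ \text{ in every coordinate}. \tag{1.4.2}$$
Here $\|\cdot\|$ is the Euclidean operator norm. The Neumann series shows that (1.4.2) survives any decrease of $\beta$, or of the entries of $W$ and $r$.

Let $\mathbf E$ denote expectation over a uniformly random map $\phi$. For $U\subset V$ define
$$Z_U(z)=\mathbf E\prod_{\substack{\{u,v\}\in E\\ u,v\in U}}\left(1+z\,c^{uv}_{\phi(u)\phi(v)}+z\,d^{uv}_{\phi(u)\phi(v)}\right).$$
Then $Z_U(0)=1$ and
$$Q_G(B)=k^n\,Z_V(1)\prod_{\{u,v\}\in E} a_{uv}.$$
As in [BS17], we approximate $f(z)=\ln Z_V(z)=\sum_{j\ge1}f_jz^j$ at $z=1$ by its Taylor polynomial.

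**(1.5) Lemma.** *Suppose that the decomposition is $\beta$-admissible with $\beta>1$. Then*
$$\Bigl|f(1)-\sum_{j=1}^Nf_j\Bigr|\le\frac{n}{\beta^N(\beta-1)} .$$

The lemma rests on our main result.

**(1.6) Theorem.** *Suppose that the decomposition (1.4.1) is $\beta$-admissible, where $\beta\ge1$. Then for all $|z|\le\beta$ and all $v\in U\subset V$ we have $Z_U(z)\ne0$ and*
$$\left|\frac{Z_U(z)}{Z_{U\setminus\{v\}}(z)}-1\right|\le\frac14 .$$
*In particular, $Q_G(B)\ne0$. For fixed $\beta>1$ and a given decomposition, $\ln Q_G(B)$ can be approximated as in parts (a) and (b) of Theorem 1.3.1, with implied constants depending only on $\beta$.*

Taking $C=0$ and $a_{uv}=1$ recovers the theorem of [BS17], with a smaller constant.

To deduce Theorem 1.3.1, let $a_{uv}$ be the mean of the entries $b^{uv}_{ij}$, and put $c^{uv}_{ij}=b^{uv}_{ij}/a_{uv}-1$ and $D=0$. With $\delta=1/(11\lambda(G))$ we have $w_{uv}\le2\delta/(1-\delta)$.

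- If $G$ contains a cycle, then $\lambda(G)\ge2$ and $\|W\|\le4/21$. So the decomposition is $(21/20)$-admissible.
- If $G$ is a forest, then $Z_V\equiv1$, as we see by summing out the leaves one at a time.

We prove Theorem 1.6 by expanding $Z_U$ over subgraphs. The usual estimates go through spanning trees, and sums over trees see the maximum degree. Symmetry removes every subgraph with a bridge, unless both sides of the bridge meet the symmetry-breaking part. The remaining subgraphs can be built from ears, that is, paths with both ends in the part already built, together with paths that lead to a symmetry-breaking edge.

The total weight of the ears attached to a set is a quadratic form in its indicator vector. It is therefore controlled by $\|W\|$. To sum over all sequences of ears, we turn the subgraphs into disjoint events for one Poisson process. The same process gives the randomized algorithm.

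## 2. The algorithms

**(2.1) Proof of Lemma 1.5, and the deterministic algorithm.** Number the vertices $v_1,\dots,v_n$ and put $V_i=\{v_1,\dots,v_i\}$. By the first part of Theorem 1.6,
$$f(z)=\sum_{i=1}^n\ln\frac{Z_{V_i}(z)}{Z_{V_{i-1}}(z)} \tag{2.1.1}$$
is analytic for $|z|\le\beta$. There it satisfies $|f(z)|\le n\ln(4/3)<n$. Cauchy's estimate gives $|f_j|\le n\beta^{-j}$, and the lemma follows. ∎

Thus $N=O(\ln(n/\epsilon))$ terms give error at most $\epsilon/2$.

The coefficient of $z^j$ in $Z_V$ is a sum over sets of $j$ edges. Each term is an average over the colors of at most $2j$ vertices. So the first $N$ coefficients can be computed in $(nk)^{O(N)}$ time. The identity $Z_V'=f'Z_V$ then determines $f_1,\dots,f_N$. This is the algorithm of [BS17], and it gives (a).

**(2.2) Polymers.** A *marked subgraph* is a pair $A=(A_0,A_1)$ of disjoint subsets of $E$. The edges of $A_0$ are *plain* and those of $A_1$ are *marked*. Let $|A|=|A_0|+|A_1|$, and let $V(A)$ be the set of endpoints of these edges. Define
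$$t(A)=\mathbf E\prod_{\{u,v\}\in A_0}c^{uv}_{\phi(u)\phi(v)}\prod_{\{u,v\}\in A_1}d^{uv}_{\phi(u)\phi(v)},\qquad w(A)=\prod_{e\in A_0}w_e\prod_{e\in A_1}r_e .$$
The product under the expectation has absolute value at most $w(A)$. The function $t$ is multiplicative over connected components, and
$$Z_U(z)=\sum_{A:\,V(A)\subset U}z^{|A|}t(A).$$

A set $K\subset V(A)$ is *pendant* if all edges of $A$ that meet $K$ are plain and exactly one of them leaves $K$. A *polymer* is a non-empty connected marked subgraph with no pendant set.

**(2.3) Lemma.** *If $A$ has a pendant set, then $t(A)=0$.*

*Proof.* Let $K$ be pendant, and let $\{u,u'\}$ be the edge that leaves it, with $u'\in K$. Average the product of the factors of the edges meeting $K$ over the colors of $K$. The result is a function $h(\phi(u))$, and no other factor depends on the colors of $K$.

The function $h$ is $\Gamma$-invariant, so it is constant. It therefore equals its average over $\phi(u)$. We compute that average by summing over $\phi(u)$ first. The sums $\sum_i c^{uu'}_{ij}$ do not depend on $j$, again by transitivity, and they add up to 0. So each of them is 0, and $h=0$. ∎

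For $v\in U$, introduce the formal power series
$$X_{U,v}=\frac{Z_U}{Z_{U\setminus\{v\}}}-1,\qquad Y_{U,v}=\frac{Z_{U\setminus\{v\}}}{Z_U}=1-X_{U,v}Y_{U,v}. \tag{2.3.1}$$
Split off the component that contains $v$. By Lemma 2.3,
$$X_{U,v}=\sum_{A}z^{|A|}\,t(A)\prod_{j=1}^{p}Y_{U_j,u_j}. \tag{2.3.2}$$
The sum is over the polymers with $v\in V(A)\subset U$. Here
$$V(A)=\{v,u_1,\dots,u_p\},\qquad U_j=U\setminus\{v,u_1,\dots,u_{j-1}\},$$
with the vertices listed in any fixed order. Since $A$ is connected, $p\le|A|$.

The next lemma is proved in Section 3.

**(2.4) Lemma.** *Suppose that the decomposition is 1-admissible. There is a function $J$ on the subsets of $V$, computable in polynomial time, such that*
$$J(S)\le\frac{23}{60}|S|\qquad\text{and}\qquad J(\{v\})\le\frac{11}{60},$$
*and such that the following holds. For every vertex $v$, there is a random procedure that runs in expected polynomial time and either fails or returns a polymer containing $v$. It returns each such polymer $A$ with probability exactly*
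$$\pi(A)=2^{|A|}\,w(A)\,e^{-J(V(A))},$$
*and it fails with probability at least $e^{-J(\{v\})}$.*

**(2.5) The randomized algorithm.** We construct random polynomials $\widehat X(U,v,m)$ and $\widehat Y(U,v,m)$ of degree at most $m$. Their expectations will be $X_{U,v}$ and $Y_{U,v}$ modulo $z^{m+1}$. Every call uses fresh randomness, and products are truncated at degree $m$.

Put $\widehat Y(U,v,0)=1$, and for $m\ge1$ put
$$\widehat Y(U,v,m)=1-\widehat X(U,v,m)\,\widehat Y(U,v,m-1).$$

To generate $\widehat X(U,v,m)$, run the procedure of Lemma 2.4. Return 0 if it fails, or if its output $A$ has $V(A)\not\subset U$ or $|A|>m$. Otherwise color $V(A)$ uniformly at random, and let $\tau$ be the resulting value of the product that defines $t(A)$. Return
$$\widehat X(U,v,m)=z^{|A|}\,\frac{\tau}{\pi(A)}\prod_{j=1}^p\widehat Y(U_j,u_j,m-|A|).$$

The polynomial $\widehat X$ has no constant term. So (2.3.1), (2.3.2) and induction on $m$ show that the expectations are as claimed.

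*Size of the estimators.* For a polynomial $P=\sum_jp_jz^j$, put $\|P\|_*=\sum_j8^{-j}|p_j|$. This norm is submultiplicative, and truncation does not increase it. Since $|V(A)|\le2|A|$,
$$\frac{|\tau|}{\pi(A)}\le2^{-|A|}e^{23|A|/30}\le2^{|A|}.$$
By induction, for every outcome,
$$\|\widehat X\|_*\le\left(2\cdot\tfrac18\cdot2\right)^{|A|}\le\tfrac12\qquad\text{and}\qquad\|\widehat Y\|_*\le1+\tfrac12\cdot2=2. \tag{2.5.1}$$

*Number of calls.* Let $T(m)$ be the largest number of calls to $\widehat Y$ in one evaluation of $\widehat Y(\cdot,\cdot,m)$, counting the initial call. Then $T(0)=1$ and
$$T(m)\le1+T(m-1)+\max_{1\le\ell\le m}\ell\,T(m-\ell).$$
Hence $T(m)\le3^m$.

*The estimate.* By (2.1.1),
$$zf'=\sum_{i=1}^nz\,X'_{V_i,v_i}Y_{V_i,v_i}.$$
Substitute independent estimators with $m=N$, and divide the coefficient of $z^j$ by $j$. This gives an unbiased estimator of $f_j$. By (2.5.1), its absolute value is at most $n8^j$.

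We thus have an unbiased estimator of $f_1+\dots+f_N$ that is bounded by $2n8^N$. By Chebyshev's inequality, the average of $O(n^264^N\epsilon^{-2})$ independent copies has error at most $\epsilon/2$ with probability at least $3/4$. Since $N=O(\ln(n/\epsilon))$, this gives (b). ∎

## 3. Proof of Theorem 1.6

**(3.1) Walks.** We use two kinds of walks in $G$.

A *link* is a directed walk $(x_0,\dots,x_\ell)$ with $\ell\ge1$. All its edges are regarded as plain. Its *intensity* is
$$\tfrac12\cdot2^\ell\,w_{x_0x_1}\cdots w_{x_{\ell-1}x_\ell}.$$
A link is *active* for a set $S\subset V$ if $x_0\in S$ and $x_\ell\in S$.

An *arrow* is a directed walk $(x_0,\dots,x_\ell,y)$ with $\ell\ge0$. Its last edge is regarded as marked and the others as plain. Its intensity is
$$2^{\ell+1}\,w_{x_0x_1}\cdots w_{x_{\ell-1}x_\ell}\,r_{x_\ell y}.$$
An arrow is active for $S$ if $x_0\in S$.

Let $J(S)$ be the total intensity of the links and arrows that are active for $S$. Writing $\mathbf 1_S$ for the indicator vector of $S$, we have
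$$J(S)=\frac12\sum_{\ell\ge1}\mathbf 1_S^T(2W)^\ell\mathbf 1_S+2\cdot\mathbf 1_S^T(I-2W)^{-1}r .$$
This is computed by one matrix inversion.

Assume that the decomposition is 1-admissible, so that $\|2W\|\le2/5$. Then
$$J(S)\le\frac{|S|}2\cdot\frac{2/5}{3/5}+\frac{|S|}{20}=\frac{23}{60}|S|. \tag{3.1.1}$$
For $S=\{v\}$ the term with $\ell=1$ vanishes, so
$$J(\{v\})\le\frac12\cdot\frac{4/25}{3/5}+\frac1{20}=\frac{11}{60}. \tag{3.1.2}$$

The following lemma is a variant of Robbins's ear decomposition [Ro39].

**(3.2) Lemma.** *Let $A$ be a polymer and let $v\in V(A)$. The edges of $A$ can be partitioned into links and arrows $P_1,\dots,P_s$, with their markings preserved, so that:*

*(i) no $P_i$ repeats an edge, and each link is a path or a cycle;*

*(ii) $P_i$ is active for $S_{i-1}$, where $S_0=\{v\}$ and $S_i$ is the union of $S_{i-1}$ with the vertices of $P_i$.*

*Such a partition can be found in polynomial time.*

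*Proof.* Suppose that some pieces have been chosen, and let $S$ be the current vertex set. Every used edge has both ends in $S$.

If an unused edge has both ends in $S$, take it as a link or an arrow of length one. Likewise, if a marked edge has one end in $S$ and is unused, take it as an arrow.

Suppose that neither case occurs and that some edge is unused. Since $A$ is connected, there is a plain edge $\{u,u'\}$ with $u\in S$ and $u'\notin S$. Let $K$ be the set of vertices that can be reached from $u'$ along plain edges without entering $S$. No edge that meets $K$ has been used.

Suppose first that a marked edge meets $K$. Start at $u$, pass to $u'$, follow a plain path in $K$ to an end of that edge, and traverse it. This is an arrow.

Otherwise, all edges that meet $K$ are plain. Since $K$ is not pendant, a second edge leaves $K$. By the definition of $K$, that edge ends in $S$. Together with $\{u,u'\}$ and a path in $K$, it forms a link that is a path or a cycle.

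In every case we have found a new piece, so the process ends with all edges used. ∎

Fix a deterministic rule for the choices in this proof. It assigns one decomposition to each pair $(A,v)$.

**(3.3) Proof of Lemma 2.4.** Let $\Pi$ be a Poisson process on the countable set of all links and arrows, with the intensities of (3.1). Its total intensity $J(V)$ is finite.

Call $S\subset V$ *closed* if every member of $\Pi$ that is active for $S$ has all its vertices in $S$. The set $V$ is closed, and an intersection of closed sets is closed. So there is a smallest closed set $S_*$ containing $v$.

Let $A$ be a polymer containing $v$, with decomposition $P_1,\dots,P_s$. Let $\mathcal E_A$ be the event that the members of $\Pi$ active for $V(A)$ are exactly $P_1,\dots,P_s$, each occurring once. Here a link may occur in either direction.

The two directions of a link $P_i$ are different walks, since $P_i$ is a path or a cycle of length at least 3. They compensate for the factor $1/2$ in its intensity. The pieces partition the edges of $A$, so
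$$\Pr(\mathcal E_A)=e^{-J(V(A))}\,2^{|A|}\,w(A)=\pi(A).$$

Suppose that $\mathcal E_A$ occurs. Then $V(A)$ is closed. By part (ii) of Lemma 3.2 and induction on $i$, every closed set containing $v$ contains each $S_i$. Hence $S_*=V(A)$.

Consequently, $A$ can be read off from $\Pi$. Its edges and their markings are those of the members of $\Pi$ that are active for $S_*$. So the events $\mathcal E_A$ are pairwise disjoint.

Moreover, $\mathcal E_A$ implies that some member of $\Pi$ is active for $\{v\}$, namely $P_1$. Therefore
$$\sum_{A:\,v\in V(A)}\pi(A)\le1-e^{-J(\{v\})}. \tag{3.3.1}$$

The procedure generates $\Pi$, computes $S_*$, and reads off the candidate $A$. It returns $A$ if $A$ is a polymer and $\mathcal E_A$ holds, and otherwise it fails. A connected marked subgraph has a pendant set exactly when it has a plain bridge with no marked edge on one of its sides. So all these tests take polynomial time.

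It remains to generate $\Pi$. The number of its members is Poisson with mean $J(V)\le n$. Each member can be drawn one step at a time, because the total intensity of the continuations of a partial walk is given by $(I-2W)^{-1}$ and $r$. The expected total length is $O(n)$, since $\|2W\|\le2/5$ and $r_u\le1/40$ for all $u$.

Together with (3.1.1) and (3.1.2), this proves the lemma. ∎

The fact that disjoint cluster events have total probability at most 1 is a standard tool in percolation. It is used for sampling polymers in [BCP24]. Here the clusters grow by ears and not by single edges, and this is what replaces row sums by the operator norm.

**(3.4) Proof of Theorem 1.6.** The algorithmic claims were derived in Section 2 from the first part of the theorem and Lemma 2.4. We now prove the first part.

For $|z|\le\beta$, the pair $zC$, $zD$ is 1-admissible. So we may assume that $z=1$ and that the decomposition is 1-admissible.

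A polymer satisfies $|A|\ge|V(A)|-1$. By (3.1.1),
$$\pi(A)\ge e^{-23/60}\,w(A)\left(2e^{-23/60}\right)^{|V(A)|-1}.$$
We have $2e^{-23/60}>4/3$. So (3.3.1) and (3.1.2) give, for every vertex $v$,
$$\sum_{A:\,v\in V(A)}w(A)\left(\frac43\right)^{|V(A)|-1}\le e^{23/60}\left(1-e^{-11/60}\right)=0.2457\ldots<\frac14. \tag{3.4.1}$$

We finish by induction on $|U|$, in the manner of Gruber and Kunz [GK71]. The case $U=\emptyset$ is trivial.

Suppose that the claim holds for all proper subsets of $U$, and let $v\in U$. Then $Z_{U\setminus\{v\}}(1)\ne0$. Each ratio $Y_{U_j,u_j}(1)$ in (2.3.2) is defined and has absolute value at most $4/3$. Since $|t(A)|\le w(A)$, formulas (2.3.2) and (3.4.1) give
$$|X_{U,v}(1)|\le\frac14 .$$
In particular $Z_U(1)\ne0$, which completes the induction. ∎

## 4. Sharpness

In this section $k=2$. The colors are $i,j\in\{-1,1\}$, and we write $\mathrm i=\sqrt{-1}$.

**(4.1) Without symmetry, the maximum degree is needed on every graph.** Let $v$ be a vertex of degree $\Delta$. On the edges at $v$, put
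$$b_{ij}=\exp\left\{\frac{\mathrm i\pi(i+j)}{2\Delta}\right\}.$$
Put $b_{ij}=1$ on all other edges. Then $|1-b_{ij}|\le\pi/\Delta$. Summing over the color of $v$ produces the factor $e^{\mathrm i\pi/2}+e^{-\mathrm i\pi/2}=0$. Hence $Q_G(B)=0$.

**(4.2) With symmetry, the order $1/\lambda(G)$ is optimal.** Let $G=K_{2,\Delta}$. This graph is planar, and $\lambda(G)=\sqrt{2\Delta}$. Put $b_{ij}=1+\theta\,ij$ on every edge. This array is homogeneous, and
$$Q_G(B)=2^{\Delta+1}\left((1+\theta^2)^\Delta+(1-\theta^2)^\Delta\right).$$
It vanishes for $\theta^2=\mathrm i\tan(\pi/2\Delta)$. For this choice, $|\theta|\lambda(G)\to\sqrt\pi$ as $\Delta\to\infty$.

The same order is a computational barrier. On $\Delta$-regular graphs with $\Delta\ge3$ we have $\lambda(G)=\Delta$. For the real weights $b_{ij}=1-\theta\,ij$ with $1/(\Delta-1)<\theta<1$, there is no fully polynomial randomized approximation scheme unless $\mathrm{NP}=\mathrm{RP}$ [SS14], [GŠV16].

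**(4.3) The Green function in (1.4.2) cannot be dropped.** Let $G$ consist of $\Delta$ paths of length two that share one endpoint. On the inner edges put $b_{ij}=1+\theta\,ij$. On the outer edges put $b_{ij}=1+\eta\,i$, where $i$ is the color of the middle vertex. Then $Q_G(B)$ is proportional to
$$(1+\theta\eta)^\Delta+(1-\theta\eta)^\Delta.$$

Choose $\theta=1/(5\sqrt\Delta)$ and $\theta\eta=\mathrm i\tan(\pi/2\Delta)$. Then $Q_G(B)=0$, although $\|W\|=1/5$ and $\max_ur_u=O(\Delta^{-1/2})$. The small symmetry-breaking terms accumulate at the central vertex, where the coordinate of $Wr$ tends to $\pi/2$. The second condition in (1.4.2) detects this accumulation.

## References

[Ba16] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.

[BS17] A. Barvinok and P. Soberón, Computing the partition function for graph homomorphisms, *Combinatorica* **37** (2017), 633–650.

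[BCP24] A. Blanca, S. Cannon and W. Perkins, Fast and perfect sampling of subgraphs and polymer systems, *ACM Transactions on Algorithms* **20** (2024).

[BC+13] C. Borgs, J. Chayes, J. Kahn and L. Lovász, Left and right convergence of graphs with bounded degree, *Random Structures & Algorithms* **42** (2013), 1–28.

[C+20] M. Coulson, E. Davies, A. Kolla, V. Patel and G. Regts, Statistical physics approaches to Unique Games, *35th Computational Complexity Conference*, 2020.

[EKZ22] R. Eldan, F. Koehler and O. Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models, *Probability Theory and Related Fields* **182** (2022), 1035–1051.

[GŠV16] A. Galanis, D. Štefankovič and E. Vigoda, Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models, *Combinatorics, Probability and Computing* **25** (2016), 500–559.

[GK71] C. Gruber and H. Kunz, General properties of polymer systems, *Communications in Mathematical Physics* **22** (1971), 133–161.

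[Ha06] T. Hayes, A simple condition implying rapid mixing of single-site dynamics on spin systems, *47th IEEE Symposium on Foundations of Computer Science*, 2006, 39–46.

[LY26] Z. Li and K. Yang, Spatial mixing and deterministic approximate counting of multi-spin systems beyond bounded degree graphs, arXiv:2609.12352, 2026.

[PR17] V. Patel and G. Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, *SIAM Journal on Computing* **46** (2017), 1893–1919.

[PRS24] V. Patel, G. Regts and A. Stam, A near-optimal zero-free disk for the Ising model, *Combinatorial Theory* **4** (2024).

[Ro39] H. E. Robbins, A theorem on graphs, with an application to a problem of traffic control, *American Mathematical Monthly* **46** (1939), 281–283.

[SS14] A. Sly and N. Sun, Counting in two-spin models on $d$-regular graphs, *Annals of Probability* **42** (2014), 2383–2416.

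[So01] A. D. Sokal, Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions, *Combinatorics, Probability and Computing* **10** (2001), 21–77.

[Yi26] Z. Yi, Diffuse Gaussian truncation for deterministic approximate counting, arXiv:2609.04079, 2026.

[YZ26] Y. Yin and X. Zhang, Deterministic approximate counting beyond bounded degree, arXiv:2611.41741, 2026.
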